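\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}\,:\ }

\begin{document}

\title{\Large\bf Stable Uplift of Runaway Directions\\
and Tree-level R-symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a criterion for D terms to turn an F-term runaway into a
supersymmetry-breaking global minimum, without a Fayet-Iliopoulos term.
In a renormalizable, anomaly-free U(1) theory, such a minimum needs at
least six chiral multiplets if it is to be free of pseudomoduli. We give
a six-field model with a generic superpotential whose global minimum also
breaks R symmetry at tree level. With a generic messenger sector added,
this vacuum remains the global minimum and gaugino masses arise at leading
order.
\end{abstract}

\section{Introduction}

Gauge mediation transmits supersymmetry breaking to the Standard Model
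(SM) in a calculable and flavor-blind way~\cite{GR}. Its hidden sector has
to break supersymmetry and R symmetry, and one would like this to happen
in the state of lowest energy.

Renormalizable Wess-Zumino models make this difficult. Their
supersymmetry-breaking vacua always have pseudomoduli~\cite{Ray}, and the
leading gaugino masses vanish if the pseudomoduli space is stable
everywhere~\cite{KS}. The Wess-Zumino models that break R symmetry at tree
level~\cite{KS,CDFM,Sun} are subject to both statements. With an extra
gauge interaction, leading-order gaugino masses have been obtained in the
true vacuum by means of loop-induced potentials~\cite{NTY,NO} or a
Fayet-Iliopoulos (FI) term~\cite{AKOY1}.

Azeyanagi, Kobayashi, Ogasahara and Yoshioka proposed a mechanism that
needs neither~\cite{AKOY2}: a runaway of the F-term potential is lifted by
the D term of a gauged U(1). They constructed a six-field model without
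pseudomoduli and applied it to gauge mediation. Three issues remained.
First, they left open the problem of finding a criterion for the uplift to
produce a global minimum. Second, they argued for minimality from the role
of each term in their model, without excluding other models. Third, their
hidden sector by itself preserves an R symmetry, a combination of U(1)$_R$
and an accidental U(1). The messenger couplings remove this combination,
but they also break the discrete symmetry that made the superpotential
generic, and the terms then allowed would restore supersymmetry.

Later work has followed other routes. Runaways that are caused by
gauging~\cite{AKOY1,Matos} were stabilized at one loop in
Refs.~\cite{Vaknin,KOSU}, where R symmetry is broken in the radiative
minimum. Conditions for F-term runaways were given in
Refs.~\cite{Ferretti,SunWei}, without D terms. We know of no general
existence criterion for the tree-level uplift.

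In this paper we address all three issues. We derive a lower bound on the
scalar potential, valid for any compact gauge group, and obtain from it a
criterion for the uplift. For a U(1) theory with one neutral field the
criterion is necessary and sufficient, except at one critical value of the
gauge coupling. We then prove that no anomaly-free U(1) model with five or
fewer fields can work. Finally, we show that one mass term added to the
model of Ref.~\cite{AKOY2} makes it generic under U(1)$\times$U(1)$_R$
alone and leads to a global minimum with $\langle W\rangle\neq0$. We give a
generic messenger sector for this model, and prove that the messengers do
not create a lower vacuum.

Section~\ref{sec:review} fixes the notation and recalls the origin of
pseudomoduli. Section~\ref{sec:uplift} contains the criterion, the bound
on the number of fields, and the model. Section~\ref{sec:summary}
summarizes the results and their limits. The longer proofs are in the
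Appendix.

\section{F terms, D terms and pseudomoduli}
\label{sec:review}

We work at tree level, with a canonical K\"ahler potential and no FI term.
The gauge group $G$ is compact and connected, with Hermitian generators
$T^a$. The scalar potential is
\begin{equation}
 V=V_F+\frac{g^2}{2}|D|^2,\qquad V_F=\sum_i|F_i|^2,\qquad
 F_i=-W_i^*,\qquad D^a=\phi^\dagger T^a\phi ,
\end{equation}
where subscripts on $W$ denote derivatives. Ratios of gauge couplings are
absorbed in the $T^a$. Gauge invariance of $W$ gives
\begin{equation}
 W_i\,(T^a\phi)_i=0,\qquad W_{ij}\,(T^a\phi)_i+W_i\,T^a_{ij}=0 .
 \label{ward}
\end{equation}

We need the following known fact~\cite{Ray,KS,AKOY1}, and include its
proof for completeness.

\head{Flat line}
{\it Let $W$ be renormalizable, and let $\phi$ be a local minimum of $V$
with $g^2D=0$. Then all $W_i$ and $D^a$ are constant on the line
$\phi+\zeta F$, $\zeta\in\mathbb C$.}
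\medskip

Stationarity gives $W_{ij}F_j=0$. By \eqref{ward} we then have
$F^\dagger T^a\phi=F^\dagger T^aF=0$, so $D^a$ is constant on the line. The
second-order variation of $V$ in a direction $u$ is
\begin{equation}
 \sum_i|W_{ij}u_j|^2+{\rm Re}\,(W_k^*W_{ijk}u_iu_j)
 +2g^2\sum_a({\rm Re}\,\phi^\dagger T^au)^2\ \ge\ 0 .
\end{equation}
For $u=\zeta F$ only the middle term survives. It changes sign under
$\zeta\to i\zeta$ and must therefore vanish. A null direction of a
non-negative form lies in its kernel, which gives $W_{ijk}F_jF_k=0$. Hence
$W_i$ is constant on the line. The case $g=0$ covers the minima of $V_F$.

A supersymmetry-breaking vacuum without pseudomoduli thus requires
$D\neq0$. To find out when this occurs, we compare three energies,
\begin{equation}
 E_F=\inf V_F,\qquad E(g)=\inf V,\qquad E_D=\inf_{D=0}V_F .
\end{equation}
They obey $E_F\le E(g)\le E_D$. The function $E(g)$ is nondecreasing and
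tends to $E_F$ as $g\to0$. We define the critical coupling
\begin{equation}
 g_c^2=\sup_{V_F<E_D}\frac{2\,(E_D-V_F)}{|D|^2}\ \in\ (0,\infty]
\end{equation}
if $E_F<E_D$, and $g_c=0$ otherwise. Then $E(g)<E_D$ for $g<g_c$, and
$E(g)=E_D$ for $g>g_c$.

\section{Stable uplift of runaway directions}
\label{sec:uplift}

\subsection{General criterion}
\label{sec:criterion}

When the gauge bosons are heavy, a small complexified gauge transformation
cancels the D term and hardly changes $V_F$. A configuration far out in
field space therefore cannot lie much below $E_D$. To make this
quantitative, let
\begin{equation}
 N(\phi)=\min_{|\xi|=1}|\xi^aT^a\phi|^2,\qquad
 Q=\max_{|\xi|=1}\|\xi^aT^a\| ,
\end{equation}
with $\xi$ real. The lightest gauge boson has mass squared $2g^2N$. For
$G={\rm U(1)}$ we have $N=\sum_iq_i^2|\phi_i|^2$ and $Q=\max_i|q_i|$.

\head{Lower bound}
{\it For any gauge-invariant polynomial $W$, and at any point with $N>0$,}
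\begin{equation}
 V_F\ \ge\ E_D\Big(1-\frac{Q|D|}{N}\Big),\qquad
 V\ \ge\ E_D-\frac{Q^2E_D^2}{2g^2N^2}.
 \label{bound}
\end{equation}

The proof uses the fact that a point of minimal norm on a complexified
gauge orbit is D flat~\cite{KN}. We may assume $Q|D|<N$, since the first
inequality is trivial otherwise. Put $K(\xi)=|e^{\xi\cdot T}\phi|^2$ and
consider a ray $\xi=\alpha\hat\xi$ with $|\hat\xi|=1$ and $\alpha\ge0$.
Diagonalizing $\hat\xi\cdot T$, we find $K'(0)\ge-2|D|$ and
$K''(\alpha)\ge4Ne^{-2Q\alpha}$. Hence
\begin{equation}
 K'(\alpha)\ \ge\ -2|D|+\frac{2N}{Q}\big(1-e^{-2Q\alpha}\big).
\end{equation}
This is positive for $\alpha>\alpha_*$, where
$e^{-2Q\alpha_*}=1-Q|D|/N$. Therefore $K$ has a global minimum at some
$|\xi|\le\alpha_*$. Every complexified gauge transformation is a unitary
one times some $e^{\xi\cdot T}$, so the point $\phi'=e^{\xi\cdot T}\phi$ is
D flat. The gradient of $W$ transforms with $e^{-\xi\cdot T}$, which gives
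\begin{equation}
 E_D\ \le\ V_F(\phi')\ \le\ e^{2Q\alpha_*}\,V_F(\phi).
\end{equation}
This is the first inequality. The second follows on adding $g^2|D|^2/2$
and minimizing over $|D|$.

As a first use of \eqref{bound}, we recover a result of Ref.~\cite{AKOY1}
in a form needed later. For $G={\rm U(1)}$ and renormalizable $W$,
\begin{equation}
 V_F\ \text{attains its infimum}\quad\Longrightarrow\quad E_F=E_D .
 \label{attained}
\end{equation}
Indeed, if some charged F term is nonzero at the minimum, then
$N\to\infty$ along the flat line with $D$ fixed, and \eqref{bound} gives
$E_F\ge E_D$. If all charged F terms vanish, $V_F$ is constant under
$\phi_i\to e^{q_i\alpha}\phi_i$. On this orbit $D$ vanishes either at a
finite $\alpha$ or in a limit where all charged fields tend to zero.

The bound controls the charged fields. Neutral fields need a separate
condition. For example, decoupled singlets with $W=s_1+s_1^2s_2$ leave
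$E_F$ and $E_D$ unchanged but destroy any minimum. We split the fields into
singlets $s_\alpha$ and charged fields $\psi$, and write the renormalizable
superpotential as
\begin{equation}
 W=w(s)+s_\alpha B_\alpha(\psi)+C(\psi),
\end{equation}
where $B_\alpha$ is quadratic, and $C$ has quadratic and cubic terms. Call
$\hat s$ an escape direction if it is the limit of $s/|s|$ along a sequence
with $|s|\to\infty$ and $\partial w$ bounded. Let $Z$ be the set of $\psi$
for which $\hat s_\alpha\,\partial B_\alpha(\psi)=0$ for some escape
direction. On $Z$, the charged fields give no mass to that direction. Define
\begin{equation}
 E_S=\inf\Big\{\sum_\alpha|W_{s_\alpha}(s,\psi)|^2\ :\
 \psi\in Z,\ s\ \text{arbitrary}\Big\},
\end{equation}
with $E_S=\infty$ if $Z$ is empty. Neither $E_D$ nor $E_S$ depends on $g$.

\head{Uplift criterion}
{\it Let $W$ be renormalizable. Let $G={\rm U(1)}$, or more generally let
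$N(\psi)>0$ for every D-flat $\psi\neq0$, as for {\rm SU(2)} with doublets.
\begin{itemize}
\item[{\rm(i)}] If $V<\min(E_D,E_S)$ at a single point, then $V$ has a
global minimum. The global minima form a compact set, and each of them
breaks supersymmetry with $D\neq0$. If $E_F<\min(E_D,E_S)$, this happens
for all sufficiently small $g>0$.
\item[{\rm(ii)}] If $g>g_c$, every global minimum has $D=0$. It is then
supersymmetric or lies on a flat line.
\item[{\rm(iii)}] With at most one singlet, $E_S\ge E_D$. The conclusion of
{\rm(i)} then holds for all $0<g<g_c$ and fails for all $g>g_c$.
\end{itemize}}

To prove (i), we show that the set $\{V\le E'\}$ is bounded for every
$E'<\min(E_D,E_S)$. Take a sequence in this set. Suppose first that
$|\psi|\to\infty$. Since $D$ is bounded, $\psi/|\psi|$ has a D-flat limit
point. Along a subsequence we then have
$N=|\psi|^2N(\psi/|\psi|)\to\infty$, and \eqref{bound} gives $E'\ge E_D$,
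a contradiction. So we may assume $\psi\to\psi_\infty$.

Suppose next that $|s|\to\infty$ with $s/|s|\to\hat s$. The gradient
$\partial_\alpha w=W_{s_\alpha}-B_\alpha$ is bounded, so $\hat s$ is an
escape direction. Dividing the bounded quantity $\partial W/\partial\psi$
by $|s|$ shows that $\psi_\infty\in Z$. Replacing $\psi$ by $\psi_\infty$
changes $W_{s_\alpha}$ by $B_\alpha(\psi_\infty)-B_\alpha(\psi)\to0$. Hence
$E'\ge E_S$, again a contradiction.

The set is thus compact, and the minimum exists. It has $D\neq0$ because
its energy is below $E_D$. The last sentence of (i) follows from
$E(g)\to E_F$.

For (ii), a global minimum with $D\neq0$ would give $E(g')<E(g)\le E_D$
for every $g'<g$, so that $g\le g_c$. For (iii), with one singlet
$\psi\in Z$ means $\partial B=0$, and hence $B=0$. Then
$|W_s|^2=|w'(s)|^2$, which is the energy of the D-flat point $(s,0)$ and is
at least $E_D$. This completes the proof.

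The runaways considered in Ref.~\cite{AKOY2} have $E_F=0$. For them the
criterion takes a simple form. {\it If $E_F=0$ and $E_S>0$, a
supersymmetry-breaking global minimum exists at weak gauge coupling if and
only if $V_F$ is bounded away from zero on the D-flat configurations.} All
other directions, including those related to R symmetry, are covered by
this statement. Comparing an infimum with the energy available at infinity
is a familiar method in variational problems~\cite{Lions}. What
\eqref{bound} supplies is the value of that energy.

\subsection{A minimal generic model}

From now on the hidden gauge group is U(1), and we impose the anomaly
conditions $\sum_iq_i=\sum_iq_i^3=0$. The following result is proved in
Appendix~\ref{app:five}.

\head{Number of fields}
{\it Every renormalizable, anomaly-free {\rm U(1)} theory with at most five
chiral multiplets has $E_F=E_D$. Any global minimum therefore has $D=0$,
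and has a pseudomodulus if it breaks supersymmetry.}
\medskip

Neither genericity nor an R symmetry is assumed here. The model of
Ref.~\cite{AKOY2} is thus minimal in a strict sense. We now show that
genericity and tree-level R-symmetry breaking require no further field.

\subsubsection{Hidden sector and its runaway}

The fields are listed in the left part of Table~\ref{tab}. The gauge
invariants of degree at most two are
\begin{equation}
 X_0,\quad\chi_0,\quad\varphi_+\varphi_-,\quad\varphi_+\chi_-,\quad
 X_+\varphi_-,\quad X_+\chi_-
\end{equation}
and products of the first two. The six listed operators have R charges
$2,1,0,1,2,3$. The most general renormalizable superpotential is therefore
\begin{equation}
 W=X_0(f-\lambda\varphi_+\varphi_-)+mX_+\varphi_-
 +\kappa\,\chi_0\chi_-\varphi_+-\frac{\mu}{2}\chi_0^2 .
 \label{W}
\end{equation}
No discrete symmetry is imposed. All five couplings can be made positive by
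rephasing the fields, and the only continuous phase symmetries are
U(1)$\times$U(1)$_R$.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|cccccc|cc}\hline\hline
 &$X_0$&$X_+$&$\varphi_+$&$\varphi_-$&$\chi_-$&$\chi_0$
 &$\Phi_1,\tilde\Phi_1$&$\Phi_2,\tilde\Phi_2$\\ \hline
U(1)&0&$+1$&$+1$&$-1$&$-1$&0&$+1/2$&$-1/2$\\
U(1)$_R$&2&2&0&0&1&1&$1/2$&1\\ \hline
\end{tabular}
\caption{Charges of the hidden fields (left) and the messengers (right).}
\label{tab}
\end{center}
\end{table}

At $\mu=0$, \eqref{W} is the superpotential of Ref.~\cite{AKOY2}, where
$\chi_-$ and $\chi_0$ are called $X_-$ and $\varphi_0$. That model has one
more U(1), so one may assign R charge 0 to $\chi_-$ and 2 to $\chi_0$. Its
vacuum has $X_0=X_+=\chi_0=0$ and preserves this R symmetry. The mass
$\mu$ removes the extra U(1).

Along $\varphi_\pm=\sqrt{f/\lambda}\,e^{\pm\alpha}$, with the other fields
zero, $V_F=m^2fe^{-2\alpha}/\lambda$. Thus $E_F=0$. On the set $Z$ we have
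$\varphi_+=0$, so $E_S\ge f^2\ge E_D$, and the singlets impose no extra
condition. For this model we can go beyond the weak-coupling statement of
Sec.~\ref{sec:criterion} and treat all values of $g$.

\subsubsection{The global minimum}

First keep only $\varphi_\pm$, with $a=|\varphi_+|$ and $b=|\varphi_-|$.
With the phase of $\varphi_+\varphi_-$ chosen optimally, the potential is
\begin{equation}
 V_0=(f-\lambda ab)^2+m^2b^2+\frac{g^2}{2}(a^2-b^2)^2 .
\end{equation}
It grows at infinity, and it is below $f^2$ for small $a$ if
$0<b/a<2\lambda f/m^2$. Its minimum $E_0<f^2$ therefore has $ab\neq0$. With
$d\equiv g^2D$, the stationary conditions read
$\lambda b(f-\lambda ab)=da$ and $\lambda a(f-\lambda ab)=(m^2-d)b$. In
terms of $\tau=b/a$ they give
\begin{equation}
 d_0=\frac{m^2\tau^2}{1+\tau^2},\qquad
 a_0^2=\frac{m^2\tau^2}{g^2(1-\tau^4)},\qquad
 \frac{\lambda f}{m^2}=\frac{\tau}{1+\tau^2}
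 +\frac{\lambda^2}{g^2}\frac{\tau^3}{1-\tau^4}.
 \label{tau}
\end{equation}
The right side of the last equation increases from $0$ to $\infty$ on
$0<\tau<1$, so $\tau$ is unique. Around this point the quadratic potential
of $\chi_-$ and $\chi_0$ is
\begin{equation}
 \kappa^2a_0^2|\chi_0|^2+|\kappa a_0\chi_--\mu\chi_0|^2-d_0|\chi_-|^2 .
\end{equation}
Minimizing over $\chi_0$, we find a tachyon when
\begin{equation}
 \frac{\kappa^4a_0^4}{\mu^2+\kappa^2a_0^2}\ <\ d_0 .
 \label{cond}
\end{equation}
In that case $E\equiv E(g)<E_0$. Since $a_0$ and $d_0$ do not depend on
$\kappa$ or $\mu$, the condition holds for small $\kappa$ or large $\mu$,
whatever the other couplings are. It does not need a hierarchy. For
$\lambda=\kappa=g$, $\mu=m$ and $\lambda f=8m^2/15$ we have $\tau=1/2$, and
\eqref{cond} reads $16/285<1/5$.

\head{Vacuum}
{\it For all positive couplings, the model \eqref{W} has a global minimum
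with $0<E<f^2$. If \eqref{cond} holds, then:
\begin{itemize}
\item[{\rm(i)}] At every global minimum, all six scalars, all six F terms,
$D$ and $W$ are nonzero. After a {\rm U(1)$\times$U(1)$_R$} rotation the
scalars are real and positive, and
\begin{equation}
 \frac{F_{\varphi_+}}{\varphi_+}=-\rho,\qquad
 \frac{F_{\chi_-}}{\chi_-}=-\sigma,\qquad \rho>0,\quad\sigma>0 .
 \label{rhosigma}
\end{equation}
\item[{\rm(ii)}] Except for couplings in the zero set of some nonzero
polynomial, the global minimum is unique up to
{\rm U(1)$\times$U(1)$_R$}. The only zero modes of the scalar mass matrix
are then the eaten Goldstone boson and the R axion.
\end{itemize}}

The proof is given in Appendices~\ref{app:vac} and~\ref{app:unique}. Since
$\langle W\rangle\neq0$, every linearly acting R symmetry that rotates $W$
is broken, whether continuous or discrete. In particular, mixing U(1)$_R$
with another symmetry cannot undo the breaking.

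\subsubsection{Messengers and gaugino masses}

We add messengers $\Phi_k$ and $\tilde\Phi_k$ $(k=1,2)$ in a complex
irreducible representation $R$ of the SM group, or of SU(5), and in its
conjugate. Their charges are given in Table~\ref{tab}. The pairs
$(\Phi_1,\tilde\Phi_2)$ and $(\Phi_2,\tilde\Phi_1)$ are vectorlike, so all
gauge anomalies cancel. Terms odd in the messengers are forbidden by their
half-integer charges. The bilinears $\Phi_1\tilde\Phi_2$ and
$\Phi_2\tilde\Phi_1$ have R charge $3/2$ and cannot appear. The most
general renormalizable addition to \eqref{W} is thus
\begin{equation}
 W_{\rm mess}=h_1\,\chi_-\Phi_1\tilde\Phi_1
 +h_2\,\varphi_+\Phi_2\tilde\Phi_2 ,
 \label{Wmess}
\end{equation}
and we take $h_k>0$. The visible fields are assumed to have no
superpotential couplings to these multiplets. They then add only
non-negative terms to the potential, which vanish at the origin.

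\head{Stability}
{\it Assume \eqref{cond}, and let
\begin{equation}
 v^2=\min\bigg\{\frac{m^2(f-\sqrt E)^2}{\lambda^2f^2},\
 \frac{\sqrt{E_0}-\sqrt E}{\sqrt2\,g}\bigg\},\qquad
 h_1,\,h_2>\max\Big\{g,\ \frac{3f}{v^2}\Big\}.
 \label{hcond}
\end{equation}
Then the global minima of the full potential are exactly the vacua found
above, with $\Phi_k=\tilde\Phi_k=0$. All messenger scalars have positive
mass squared.}
\medskip

This is proved in Appendix~\ref{app:mess}. The condition \eqref{hcond} is
compatible with weak coupling. Multiplying $\lambda,\kappa,g,h_k$ by $t$,
and dividing $f$ and all fields by $t$, only multiplies the potential by
$t^{-2}$. It preserves \eqref{cond}, \eqref{hcond} and all masses, so every
dimensionless coupling can be made as small as desired.

The messenger fermions have masses $m_1=h_1|\chi_-|$ and
$m_2=h_2|\varphi_+|$. The scalars have masses squared
\begin{equation}
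 m_1^2+\frac d2\pm m_1\sigma,\qquad m_2^2-\frac d2\pm m_2\rho .
 \label{messmass}
\end{equation}
The relative splittings are of order $f/(h_kv^2)$ or smaller, and
$\rho,\sigma,d$ do not depend on $h_k$. At leading order in the splittings,
the standard one-loop formula~\cite{GR} gives
\begin{equation}
 |M_g|=\frac{T_R\,g_{\rm SM}^2}{8\pi^2}
 \left|\frac{F_{\chi_-}}{\chi_-}+\frac{F_{\varphi_+}}{\varphi_+}\right|
 =\frac{T_R\,g_{\rm SM}^2}{8\pi^2}\,(\rho+\sigma),
\end{equation}
where $T_R$ is the Dynkin index. By \eqref{rhosigma}, the two
contributions never cancel. The argument of Ref.~\cite{KS} does not apply,
because no flat direction leads to the points where the messengers are
massless.

The two messenger pairs have opposite supertraces. Their D-term
contributions to the two-loop sfermion masses~\cite{PT} add up, at leading
order, to a term proportional to $d\ln(m_1/m_2)$. This vanishes for
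$m_1=m_2$, a choice allowed by \eqref{hcond}. The remaining contribution of
a gauge factor with Casimir $C$ is~\cite{GR}
\begin{equation}
 \tilde m^2=4\,C\,T_R\Big(\frac{g_{\rm SM}^2}{16\pi^2}\Big)^2
 (\rho^2+\sigma^2).
\end{equation}
The ratio of gaugino to sfermion masses is then that of minimal gauge
mediation with $N_{\rm eff}$ pairs in the representation $R$, where
\begin{equation}
 1\ <\ N_{\rm eff}=\frac{(\rho+\sigma)^2}{\rho^2+\sigma^2}\ \le\ 2 .
\end{equation}
This holds throughout the region \eqref{cond}, so the gaugino masses are
not suppressed.

\section{Summary and discussion}
\label{sec:summary}

We have shown that the outcome of a D-term uplift is decided by the lowest
energy $E_D$ on the D-flat configurations. In a U(1) theory the charged
fields cannot run away below this energy, and a second threshold $E_S$
controls the singlets. This gives the criterion asked for in
Ref.~\cite{AKOY2}. We have also proved that six chiral multiplets are
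necessary. The model \eqref{W} attains this bound with a generic
superpotential, and breaks both supersymmetry and R symmetry in a global
minimum without pseudomoduli. With the messengers \eqref{Wmess}, the theory
is still generic and renormalizable, and its ground state has leading-order
gaugino masses.

These results have limits. The criterion excludes runaways and noncompact
flat directions, but compact ones must be checked in each model, as we did
for \eqref{W}. With several singlets, the condition involving $E_S$ is only
shown to be sufficient. For groups that can remain partly unbroken along a
D-flat direction, \eqref{bound} holds but bounds only the lightest gauge
boson mass. The bound of six fields concerns global minima of theories with
a single U(1). Our model uses R charge 1 as well as the charges 0 and 2 of
Ref.~\cite{AKOY2}. We have not discussed the Higgs sector or the mass of
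the R axion.

\appendix

\section{Analysis of the potentials}

\subsection{Theories with at most five fields}
\label{app:five}

By \eqref{attained}, it is enough to show in each case that $V_F$ attains
its infimum, for instance at an F-flat point, or directly that $E_D=E_F$.

If there is no singlet, $W$ has no linear term and the origin is F flat.
Otherwise at most four fields are charged. For four charges with zero sum,
some of which may vanish,
\begin{equation}
 \sum_iq_i^3=-3(q_1+q_2)(q_1+q_3)(q_2+q_3).
\end{equation}
The charged fields therefore form at most two vectorlike pairs.

Suppose that there is at most one pair, or that there are two pairs whose
charges have a ratio other than $1$, $2$ or $1/2$. Then
$W=w(s)+\sum_k\nu_k(s)\,\psi_{k+}\psi_{k-}$. Replace each pair by one with
the same product and equal moduli. This leaves the singlet F terms
unchanged, does not increase
$|\nu_k|^2(|\psi_{k+}|^2+|\psi_{k-}|^2)$, and gives $D=0$. Hence $E_D=E_F$.

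The remaining theories have one singlet $X_0$ and two pairs. If $w'$ has a
zero, there is an F-flat point. So we may take $w=fX_0$ with $f\neq0$. If
$X_0$ does not couple to the charged fields, $V_F$ is minimal at the
origin. Otherwise there are two cases.

\head{(1) Charges $\pm1,\pm1$}
Here $W=fX_0+\psi_+^T(\hat m+X_0\hat\lambda)\psi_-$, with $2\times2$
matrices $\hat m$ and $\hat\lambda$. Let $\hat\lambda$ have rank two. A
linear change of $\psi_\pm$, not necessarily unitary, brings $\hat\lambda$
to the identity and $\hat m$ to Jordan form. If $\hat m$ is diagonal, there
is an F-flat point with $X_0=-\hat m_{11}$ and one pair nonzero. If not,
after a shift of $X_0$,
\begin{equation}
 W=X_0(f+A_1B_1+A_2B_2)+A_2B_1 ,
\end{equation}
where $A_k$ and $B_k$ have charges $+1$ and $-1$. Take $A_1=B_2=L$,
$A_2=B_1=-f/2L$ and $X_0=f/2L^2$. The only nonzero derivatives are
$W_{A_1}=W_{B_2}=-f^2/4L^3$. In the original basis, $|\psi_+|$ and
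$|\psi_-|$ both grow linearly in $L$, so a bounded complexified gauge
transformation sets $D=0$. Letting $L\to\infty$ gives $E_D=0$.

If $\hat\lambda$ has rank one, unitary rotations and a shift of $X_0$ give
\begin{equation}
 W=X_0(f+\lambda\varphi_+\varphi_-)+mX_+\varphi_-^n+m'X_-\varphi_+^n
 +m''X_+X_-
 \label{normal}
\end{equation}
with $n=1$ and $\lambda\neq0$.

\head{(2) Charges $\pm1,\pm2$}
Let $X_\pm$ have charges $\pm2$. If $X_0$ couples to $X_+X_-$, there is an
F-flat point with $\varphi_\pm=0$. If it does not, a shift of $X_0$ gives
\eqref{normal} with $n=2$.
\medskip

It remains to treat \eqref{normal}. If $m''\neq0$, eliminating $X_\pm$
gives $X_0(f+\lambda P)-mm'P^n/m''$ with $P=\varphi_+\varphi_-$. This has a
critical point at $P=-f/\lambda$, so there is an F-flat point. If $m''=0$
and $mm'\neq0$, then
\begin{equation}
 V_F\ \ge\ |f+\lambda\varphi_+\varphi_-|^2+|m\varphi_-^n|^2
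 +|m'\varphi_+^n|^2 ,
\end{equation}
with equality at $X_0=X_\pm=0$. The right side grows at infinity, so the
infimum is attained. If $m''=m'=0$, take $X_0=X_+=0$,
$\varphi_+\varphi_-=-f/\lambda$ and $\varphi_+\to\infty$. Then $V_F\to0$,
and $X_-$, which is absent from $W$, cancels the D term. Hence $E_D=0$. The
case $m''=m=0$ is the same with the charges reversed.

\subsection{Existence of the vacuum and R-symmetry breaking}
\label{app:vac}

Denote the moduli of $(\varphi_+,\varphi_-,\chi_-,X_0,\chi_0,X_+)$ by
$u=(a,b,c,x,y,z)$. At the real point $u$, the derivatives of \eqref{W} and
the D term are
\begin{gather}
 W_x=f-\lambda ab,\qquad W_z=mb,\qquad W_c=\kappa ya,\qquad
 W_y=\kappa ac-\mu y,\nonumber\\
 W_a=\kappa yc-\lambda xb,\qquad W_b=mz-\lambda xa,\qquad
 D=a^2+z^2-b^2-c^2 .
\end{gather}
For complex fields,
\begin{equation}
 V=V(u)+\sum_{j=1}^4C_j\,(1-\cos\theta_j),
 \label{phases}
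\end{equation}
where $C_j\ge0$, and $C_j>0$ if all moduli are nonzero. The $\theta_j$ are
the phases of
\begin{equation}
 \varphi_+\varphi_-,\qquad \frac{X_0\varphi_+}{X_+},\qquad
 \frac{X_0\varphi_-}{\chi_0\chi_-},\qquad\frac{\varphi_+\chi_-}{\chi_0}.
\end{equation}
They are independent, and the solutions of $\theta_j=0$ at fixed $u$ form
one orbit of U(1)$\times$U(1)$_R$. It thus suffices to minimize $V(u)$.

\head{Existence}
Let $V\le E'<f^2$. The terms $W_z$ and $W_x$ give
\begin{equation}
 b\le\frac fm,\qquad a\ge\frac{m(f-\sqrt{E'})}{\lambda f}.
 \label{amin}
\end{equation}
Then $W_c$ bounds $y$, $W_y$ bounds $c$, $D$ bounds $a$ and $z$, and $W_b$
bounds $x$. Since $E\le E_0<f^2$, a global minimum exists, and it has
$ab\neq0$. Its energy is positive because $W_x$ and $W_z$ cannot both
vanish.

\head{Nonzero $\chi_-$}
For $\epsilon\ge0$ define
\begin{equation}
 U_\epsilon=(f-\lambda ab)^2+m^2b^2
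 +\frac{g^2}{2}\big[\max(a^2-b^2-\epsilon,\,0)\big]^2 .
\end{equation}
For $a\ge b$ we have $U_0=V_0(a,b)$. For $a<b$ we have
$U_0\ge V_0(\sqrt{ab},\sqrt{ab})$. Hence $U_0\ge E_0$, and the triangle
inequality gives
\begin{equation}
 \sqrt{U_\epsilon}\ \ge\ \sqrt{E_0}-\frac{g\epsilon}{\sqrt2}.
 \label{Ueps}
\end{equation}
Now assume \eqref{cond}, so that $E<E_0$. Since $V\ge U_{c^2}$, every
global minimum has $c>0$. It also has $a>b$, because $a\le b$ would give
$V\ge U_0\ge E_0$.

\head{Signs}
The stationary conditions are $\sum_jW_{ij}W_j+d\,q_iu_i=0$. Define $\rho$
and $\sigma$ by $W_a=\rho a$ and $W_c=\sigma c$. The condition for $x$ is
$bW_a+aW_b=0$, that is, $W_b=-\rho b$. Written out, the expressions for
$W_a$ and $W_b$ become
\begin{equation}
 \kappa yc=\rho a+\lambda xb,\qquad \lambda xa=mz+\rho b .
 \label{st1}
\end{equation}
The conditions for $z$, $y$ and $a$ are
\begin{gather}
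 dz=m\rho b,\qquad \mu W_y=\kappa ac\,(\rho+\sigma),\label{st2}\\
 \lambda bW_x=\lambda\rho xb+\kappa cW_y+\kappa yW_c+da .\label{st3}
\end{gather}
If $y=0$, then $\sigma=0$ and \eqref{st2} gives $\rho=\mu>0$. This
contradicts \eqref{st1}. Hence $y>0$ and $\sigma>0$.

Next we show that $d>0$. Rescale $(c,y)\to t(c,y)$ and $(x,z)\to t^2(x,z)$.
Then
\begin{equation}
 V_F=W_x^2+W_z^2+t^2(W_c^2+W_y^2)+t^4(W_a^2+W_b^2),
\end{equation}
which has positive derivative for $t>0$. Stationarity at $t=1$ therefore
excludes $D=0$. At $t=0$ the D term is $a^2-b^2>0$. If it were negative at
$t=1$, it would vanish at some $t<1$, where $V$ would be lower. So $d>0$.

Now \eqref{st2} gives $\rho\ge0$. If $\rho=0$, then $z=0$, and \eqref{st1}
gives $x=0$ and $yc=0$, which is false. Hence $\rho$, $z$ and $x$ are
positive. Equations \eqref{st2} and \eqref{st3} then give $W_y>0$ and
$W_x>0$. Finally, the R symmetry implies
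\begin{equation}
 2W=2xW_x+2zW_z+cW_c+yW_y>0 .
\end{equation}
Together with \eqref{phases}, this proves part (i) of the statement on the
vacuum.

\subsection{Uniqueness and the mass matrix}
\label{app:unique}

Let $p=(f,\lambda,m,\kappa,\mu,g)$. Let $\mathcal S$ be the set of pairs
$(p,u)$ such that $u$ is a stationary point with positive entries and
$d>0$. On $\mathcal S$ we have $\rho>0$ and $W_y>0$ by \eqref{st2}. The key
step is that, on $\mathcal S$, the derivatives $\partial V/\partial p$
determine $u$.

Let $n_{ki}$ be the power of $u_i$ in the term of $W$ with coupling $p_k$.
Since $\sum_kn_{ki}\,p_k\,\partial W/\partial p_k=u_iW_i$, we have the
identity
\begin{equation}
 \sum_kn_{ki}\,p_k\frac{\partial V}{\partial p_k}
 -u_i\frac{\partial V}{\partial u_i}=2J_i,\qquad
 J_i\equiv W_i^2-d\,q_iu_i^2 ,
\end{equation}
with no sum over $i$. On $\mathcal S$, therefore, $\partial V/\partial p$
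fixes all the $J_i$. It also fixes $d$ and $ab$, through
$\partial V/\partial g=d^2/g^3$ and $\partial V/\partial f=2W_x$. From
$W_b=-\rho b$ and \eqref{st2},
\begin{equation}
 J_b=(d+\rho^2)\,b^2,\qquad \frac{d}{m^2}J_z=(d-\rho^2)\,b^2,\qquad
 J_y=W_y^2 .
\end{equation}
These fix $b$, $\rho$ and $W_y$, and hence $a$. Equations \eqref{st2} and
\eqref{st1} then fix $z$, $x$ and $yc$. Finally, $yc$ and
$W_y=\kappa ac-\mu y$ fix the positive numbers $y$ and $c$.

The same steps apply to a variation $\delta u$ that leaves
$\partial V/\partial u$ and $\partial V/\partial p$ unchanged to first
order. They give $\delta a=\delta b=\delta z=\delta x=0$, and then
$y\,\delta c+c\,\delta y=\kappa a\,\delta c-\mu\,\delta y=0$. Hence
$\delta u=0$.

It follows that the Jacobian of $\partial V/\partial u$ with respect to
$(p,u)$ has rank six on $\mathcal S$, so $\mathcal S$ is a smooth
six-dimensional manifold. The stationary points with a degenerate Hessian
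are the critical points of the projection $(p,u)\mapsto p$ on $\mathcal S$.
By Sard's theorem their image has measure zero. For all other $p$, the
Hessian of $V(u)$ at a global minimum is positive definite. By
\eqref{phases}, the mass matrix of the phases has rank four and does not
mix with that of the moduli. Exactly two zero modes remain.

For uniqueness, note that the minimum energy $E(p)$ is a semialgebraic
function. It is therefore differentiable outside a semialgebraic set of
lower dimension~\cite{BCR}. If $u$ is a global minimum at $p$, then
$V(p',u)-E(p')$ is non-negative and vanishes at $p'=p$. Wherever $E$ is
differentiable, all global minima thus have
$\partial V/\partial p=\partial E/\partial p$, and so they have the same
$u$. Both exceptional sets are semialgebraic and of measure zero, so they
lie in the zero set of a nonzero polynomial~\cite{BCR}. This proves part
(ii).

\subsection{Stability in the presence of messengers}
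\label{app:mess}

Let $r_k=|\Phi_k|^2+|\tilde\Phi_k|^2$, and let $V_{\rm tot}$ be the full
potential. We may drop the SM D terms, which are non-negative and vanish at
$r_k=0$. The messengers change the hidden potential $V$ in three ways:
\begin{itemize}
\item They shift $W_{\chi_-}$ by $h_1\Phi_1\tilde\Phi_1$ and
$W_{\varphi_+}$ by $h_2\Phi_2\tilde\Phi_2$. These shifts have moduli at
most $h_kr_k/2$.
\item They shift $D$ by $(r_1-r_2)/2$.
\item They add the terms $h_1^2c^2r_1+h_2^2a^2r_2$.
\end{itemize}

Consider any point with $V_{\rm tot}\le E<f^2$. The terms $W_{X_0}$ and
$W_{X_+}$ are unchanged, so \eqref{amin} gives $a\ge v$. From
$h_2^2a^2r_2\le f^2$ and \eqref{hcond} we get $h_2r_2\le f/3$ and
$r_2\le v^2/9$. Moreover $V_{\rm tot}\ge U_\epsilon$ with
$\epsilon=c^2+r_2/2$, so \eqref{Ueps} gives $c^2+r_2/2\ge2v^2$. Hence
$c\ge v$, and in the same way $h_1r_1\le f/3$.

We now compare $V_{\rm tot}$ with $V$ at the same values of the hidden
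fields. Each shifted F term has modulus at most $f$. Undoing its shift
therefore raises its square by at most
\begin{equation}
 fh_kr_k+\frac14h_k^2r_k^2\ \le\ \frac{13}{12}\,fh_kr_k .
\end{equation}
The shifted D term obeys $g|D|\le\sqrt2f$. With $r=r_1+r_2$ we have
$gr\le\sum_kh_kr_k\le2f/3$. Undoing the shift of $D$ thus raises the
potential by at most
\begin{equation}
 \frac{f\,gr}{\sqrt2}+\frac{g^2r^2}{8}\ \le\ f\sum_kh_kr_k .
\end{equation}
Altogether,
\begin{equation}
 E\ \ge\ V_{\rm tot}\ \ge\ V+\sum_kh_kr_k\,(h_kv^2-3f).
\end{equation}
Since $V\ge E$ and $h_kv^2>3f$, this forces $r_1=r_2=0$ and $V=E$.

In the vacuum, $m_k^2\ge h_k^2v^2>3h_kf$. On the other hand
$m_1\sigma\le h_1f$, $m_2\rho\le h_2f$ and $d/2\le gf/\sqrt2$. All the
masses squared in \eqref{messmass} are therefore positive.

\begin{thebibliography}{99}

\bibitem{GR} G.~F.~Giudice and R.~Rattazzi,
Phys.\ Rept.\ {\bf 322} (1999) 419 [hep-ph/9801271].

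\bibitem{Ray} S.~Ray,
Phys.\ Lett.\ B {\bf 642} (2006) 137 [hep-th/0607172].

\bibitem{KS} Z.~Komargodski and D.~Shih,
JHEP {\bf 0904} (2009) 093 [arXiv:0902.0030].

\bibitem{CDFM} L.~M.~Carpenter, M.~Dine, G.~Festuccia and J.~D.~Mason,
Phys.\ Rev.\ D {\bf 79} (2009) 035002 [arXiv:0805.2944].

\bibitem{Sun} Z.~Sun, JHEP {\bf 0901} (2009) 002 [arXiv:0810.0477].

\bibitem{NTY} Y.~Nomura, K.~Tobe and T.~Yanagida, hep-ph/9711220.

\bibitem{NO} Y.~Nakai and Y.~Ookouchi,
JHEP {\bf 1101} (2011) 093 [arXiv:1010.5540].

\bibitem{AKOY1} T.~Azeyanagi, T.~Kobayashi, A.~Ogasahara and K.~Yoshioka,
JHEP {\bf 1109} (2011) 112 [arXiv:1106.2956].

\bibitem{AKOY2} T.~Azeyanagi, T.~Kobayashi, A.~Ogasahara and K.~Yoshioka,
Phys.\ Rev.\ D {\bf 86} (2012) 095026 [arXiv:1208.0796].

\bibitem{Matos} L.~F.~Matos, arXiv:0910.0451.

\bibitem{Vaknin} T.~Vaknin, arXiv:1402.5851.

\bibitem{KOSU} T.~Kobayashi, Y.~Omura, O.~Seto and K.~Ueda,
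arXiv:1705.00809.

\bibitem{Ferretti} L.~Ferretti,
JHEP {\bf 0712} (2007) 064 [arXiv:0705.1959].

\bibitem{SunWei} Z.~Sun and X.~Wei, arXiv:1806.02384.

\bibitem{KN} G.~Kempf and L.~Ness,
Lecture Notes in Math.\ {\bf 732} (1979) 233;
M.~A.~Luty and W.~Taylor,
Phys.\ Rev.\ D {\bf 53} (1996) 3399 [hep-th/9506098].

\bibitem{Lions} P.-L.~Lions,
Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire {\bf 1} (1984) 109.

\bibitem{PT} E.~Poppitz and S.~P.~Trivedi,
Phys.\ Lett.\ B {\bf 401} (1997) 38 [hep-ph/9703246].

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy,
{\it Real Algebraic Geometry} (Springer, 1998).

\end{thebibliography}
\end{document}
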